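\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A fixed-point proof of blow-up stability for mKdV]{A fixed-point proof of blow-up stability for self-similar solutions of the modified Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Correia and C\^ote proved that a small self-similar solution of the modified Korteweg-de Vries equation can be perturbed, at its blow-up time, by a subcritical function of arbitrary size. Their argument goes through an infinite normal form reduction. We give a short, self-contained proof of their theorem by the contraction principle.

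The reduction is replaced by a norm on functions of time, built on the Wiener algebra, in which one integration by parts closes the estimates. The multiplier bounds reduce to a single integral in one variable, and no asymptotic expansion of the self-similar profile is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and earlier work}

This paper concerns the modified Korteweg-de Vries equation
\begin{equation}\tag{mKdV}\label{mKdV}
\partial_tu+\partial_x^3u=\kappa\,\partial_x(u^3),\qquad t>0,\quad x\in\R,\quad \kappa=\pm1,
\end{equation}
near its self-similar solutions $t^{-1/3}U(t^{-1/3}x)$. These solutions are singular at $t=0$. They describe corners and spirals in a model for the boundary of a vortex patch \cite{GP,PV}, and they appear in the long time behavior of small solutions \cite{DZ,GPR,HN}.

Given $f=f(t,\xi)$, we write
\[
u_f(t,x)=\big(e^{-t\partial_x^3}f(t)^\vee\big)(x)=\frac1{2\pi}\int e^{i(x\xi+t\xi^3)}f(t,\xi)\,d\xi
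\]
and call $f$ the \emph{profile} of $u_f$. The profile of a self-similar solution has the form $S(t,\xi)=S(t^{1/3}\xi)$. Correia, C\^ote and Vega \cite{CCV1} constructed small self-similar solutions for which $S$ and $\jap{\xi}S'$ are bounded on $\R\setminus\{0\}$ (see \cite{CPS} for other equations). In general $S$ jumps at the origin and does not decay at infinity. It has critical regularity, and lies just outside the Fourier-Lebesgue spaces in which Gr\"unrock and Vega \cite{GV} proved local well-posedness.

The stability problem at blow-up time is the following: given $z=z(\xi)$, find a solution with profile $S+z+w$, where $w(t)\to0$ as $t\to0$. Correia and C\^ote solved it for small and smooth $z$ in \cite{CC22}, and then in \cite{CC24} for $z$ of any size and with almost critical decay. We know of no other proof of the second result. It rests on an infinite normal form reduction, in the line of \cite{BIT,GKO,KOY}: one integrates by parts in time infinitely often, and bounds the resulting terms, which are indexed by colored trees. This is done for a truncated equation, for its derivative along the scaling vector field, and once more for uniqueness. The proof also uses a two-term expansion of $S$ at infinity from \cite{CCV1}. Our goal is to prove the same theorem without these tools.

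\subsection{Main result and description of the proof}

We keep the norms of \cite{CC24}:
\[
\|f\|_{L^\infty_\sigma}=\|\jap{\xi}^\sigma f\|_{L^\infty},\qquad
\|f\|_{W^{1,\infty}_{\sigma,\sigma'}}=\|f\|_{L^\infty_\sigma}+\|\partial_\xi f\|_{L^\infty_{\sigma'}},\qquad
W^{1,\infty}_\sigma=W^{1,\infty}_{\sigma,\sigma}.
\]
The domain is $\R$ unless another one is indicated. We fix once and for all
\[
0<\mu<\nu<\frac12,\qquad 0<\gamma<\gamma_0:=\frac{\nu-\mu}3 .
\]

\begin{thm}[Blow-up stability]\label{thm}
Let $\e>0$ be small enough, depending on $\mu,\nu,\gamma$. Let $S$ be the profile of a self-similar solution, with $\|S\|_{W^{1,\infty}_{0,1}(\R\setminus\{0\})}\le\e$. For each $K>0$ there is $T=T(\e,K)>0$ with the following properties.
\begin{enumerate}
\item If $\|z\|_{W^{1,\infty}_\nu}\le K$, there is $w\in L^\infty((0,T),W^{1,\infty}_\mu)$ such that $u_{S+z+w}$ is a distributional solution of \eqref{mKdV} on $(0,T)\times\R$ and
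\begin{equation}\label{bound}
\|w(t)\|_{W^{1,\infty}_\mu}+\Big\|\frac{t\,\partial_tw(t)}{\xi}\Big\|_{L^\infty_\mu}\lesssim\e^3t^\gamma,\qquad 0<t\le T.
\end{equation}
\item This $w$ is unique, even if the right-hand side of \eqref{bound} is replaced by $Ct^\gamma$ with an arbitrary constant $C$.
\item If $z_1,z_2$ are two such perturbations, the corresponding remainders satisfy
\[
\sup_{0<s\le t}\|w_1(s)-w_2(s)\|_{L^\infty_\mu}\lesssim\e^2t^\gamma\|z_1-z_2\|_{L^\infty_\nu},\qquad 0<t\le T.
\]
\end{enumerate}
\end{thm}

\begin{nb}
This is the main result of \cite{CC24} (Theorem 1.3 there), without the additional restriction $\gamma<\mu/3$. We do not discuss the two local well-posedness theorems of that paper.
\end{nb}

The main point of the proof is the choice of a norm for functions of time. Let $A(J)$ be the Wiener algebra of an interval $J=[a,b]$ with $|J|\le1$, and set
\begin{equation}\label{introX}
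\|f\|_{X}=|f(a)|+\sup_{\omega\in\R}\Big\|\int_a^te^{i\omega s}f'(s)\,ds\Big\|_{A(J)}.
\end{equation}
An element of $A(J)$ is a superposition of exponentials, and multiplying $f'$ by an exponential only shifts $\omega$. Hence Leibniz's rule makes \eqref{introX} an algebra norm. One integration by parts then gives
\[
\Big\|\int_a^t\!\!\int e^{-is\Theta(p)}f(s,p)\,dp\,ds\Big\|_X\lesssim\sup_{\omega\in\R}\int\frac{\|f(\cdot,p)\|_X}{\jap{\Theta(p)-\omega}}\,dp .
\]
The term containing $\partial_sf$, which a normal form reduction would expand again, is already part of the norm. We apply \eqref{introX} to $w(\cdot,\xi)$ on intervals $[\tau,2\tau]$, and only then take a weighted supremum in $\xi$.

Three further observations shorten the argument. First, the integrals on the right-hand side all reduce to one integral in one variable (Lemma \ref{lem:1d}). Second, the time regularity of the potential $u_S^2$ comes from the differential equation for $U$ (Lemma \ref{lem:square}), so no expansion of $S$ is needed. Third, we control $\partial_\xi w$ by comparing $w$ with its own rescalings, so a single difference estimate gives the contraction, the derivative bound and the Lipschitz dependence.

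Several ingredients come from earlier work. The ansatz $S+z+w$, the weight $t^\gamma$, the dyadic time intervals, and the use of scaling together with a pointwise bound on $t\partial_tw/\xi$ are taken from \cite{CC22,CC24}. The bilinear form of the linearized operator and the bound $|\eta|^{-1/2}$ for its kernel appear in \cite{CCV1,CCV2,CC24}. Multiplier bounds that are uniform in a shift of the phase are the frequency-restricted estimates of \cite{COS,CC24}; see also \cite{KOY}. The norm \eqref{introX} is a relative of Bourgain's restriction norms \cite{Bo}. Versions of these for data with bounded Fourier transform were used in \cite[Section 7]{CC24}, without a self-similar background, and by Chapouto, Correia and Ramos \cite{CCR} for KdV. We have not found \eqref{introX} itself in the literature. The only non-textbook facts used below are proved here.

\medskip

Section \ref{sec:first} sets up the equation for $w$. Section \ref{sec:multi} contains the estimates in the frequency variable, and Section \ref{sec:time} those in the time variable. Theorem \ref{thm} is proved in Section \ref{sec:proof}.

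\medskip

\noindent\textbf{Notation.}
Implicit constants depend only on $\mu,\nu,\gamma$, unless a subscript says otherwise. We write $\hat u(\xi)=\int e^{-ix\xi}u\,dx$ and $\jap{\xi}=(1+\xi^2)^{1/2}$. The norm $\|g\|_{BV}$ is the supremum of $|g|$ plus its total variation.

Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The letters $R,n$ range over $1,2,4,\dots$. Put $\chi_1=\chi$ and $\chi_R=\chi(\cdot/R)-\chi(2\,\cdot/R)$ for $R\ge2$. The \emph{truncation} of $f$ is $f^{(n)}=\chi(\xi/n)f=\sum_{R\le n}\chi_Rf$.

Finally, set $\delta=\frac14\min(\mu^2,1-2\nu)$. Then
\begin{equation}\label{delta}
\delta\le\sigma^2\quad\text{and}\quad\sigma+\delta<\tfrac12\qquad\text{for }\sigma\in\{\mu/2,\mu,\nu\}.
\end{equation}
We will often use that
\begin{equation}\label{gain}
(t^{-1/3}+|\xi|)^{-\nu}\le t^{\gamma_0}\jap{\xi}^{-\mu},\qquad 0<t\le1.
\end{equation}

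\section{First steps of the proof}\label{sec:first}

\subsection{Bounds in physical space}

Recall van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}. If $\varphi$ is real and $|\varphi^{(m)}|\ge\Lambda$ on an interval $I$, where either $m=2$, or $m=1$ and $\varphi'$ is monotone, then $|\int_Ie^{i\varphi}g|\lesssim\Lambda^{-1/m}\|g\|_{BV(I)}$.

\begin{lem}\label{lem:phys}
\textup{(a)} Let $f$ have norm at most $1$ in $W^{1,\infty}(\R\setminus\{0\})$, and let $J\subset(0,\infty)$ be compact. For $t\in J$, we have $u_{f^{(n)}}(t)\to u_f(t)$ locally uniformly, and $|u_{f^{(n)}}(t,x)|\lesssim_J\jap{x}^{1/4}$.

\textup{(b)} The function $U=u_S(1)$ satisfies $|U(y)|\lesssim\e\jap{y}^{-1/4}$ and $|U'(y)|\lesssim\e\jap{y}^{1/4}$.
\end{lem}

\begin{proof}
Van der Corput's lemma, applied to $x\xi+t\xi^3$ on each half-line, gives
\[
|u_{\chi_Rf}(t,x)|\lesssim_J\|\chi_Rf\|_{BV}\cdot
\begin{cases}
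R^{-1/2}&\text{if }\jap{x}\simeq_JR^2,\\
(R^2+|x|)^{-1}&\text{otherwise.}
\end{cases}
\]
For a given $x$, the first case occurs for a bounded number of $R$. Now sum over $R$, using $\|\chi_Rf\|_{BV}\lesssim R$ for (a), and $\|\chi_RS\|_{BV}\lesssim\e$, $\|\xi\chi_RS\|_{BV}\lesssim\e R$ for (b).
\end{proof}

\subsection{The equation for the remainder}

For profiles $f_1,f_2,f_3$ in $W^{1,\infty}(\R\setminus\{0\})$, Lemma \ref{lem:phys} allows us to define the tempered distribution
\[
N[f_1,f_2,f_3](t)=e^{-it\xi^3}\big(u_{f_1}u_{f_2}u_{f_3}\big)^\wedge(t).
\]
It is symmetric and trilinear, and it is the limit of $N[f_1^{(n)},f_2^{(n)},f_3^{(n)}]$. If two of the $f_j$ have compact support, then
\begin{equation}\label{N}
N[f_1,f_2,f_3](t,\xi)=\frac1{4\pi^2}\iint_{H_\xi}e^{-it\Phi}f_1(t,\xi_1)f_2(t,\xi_2)f_3(t,\xi_3)\,d\xi_1d\xi_2 ,
\end{equation}
where $H_\xi$ is the plane $\xi_1+\xi_2+\xi_3=\xi$ and $\Phi=\xi^3-\xi_1^3-\xi_2^3-\xi_3^3$. In the variables $\eta=\xi_1+\xi_2$ and $\zeta=\xi_1-\xi_2$,
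\begin{equation}\label{Psi}
\Phi=\Psi-\tfrac34\eta\zeta^2,\qquad\Psi=\xi^3-(\xi-\eta)^3-\tfrac14\eta^3=\tfrac34\eta(\eta-2\xi)^2 .
\end{equation}

We call $v(t,\xi)$ \emph{admissible} if it is locally Lipschitz and $v(t)$ is bounded in $W^{1,\infty}_\mu$, locally in $t$. Since $u_S$ is a solution, $u_{S+z+w}$ is a distributional solution for an admissible $w$ if and only if
\begin{equation}\label{eqw}
\partial_tw=i\kappa\xi\,\NN(z+w),\qquad \NN(v):=3N[S,S,v]+3N[S,v,v]+N[v,v,v].
\end{equation}
Differences are given by $\NN(v_1)-\NN(v_2)=L[v_1,v_2](v_1-v_2)$, where
\begin{equation}\label{L}
L[v_1,v_2]f=3N[S,S,f]+3N[v_1+v_2,S,f]+N[v_1,v_1+v_2,f]+N[v_2,v_2,f].
\end{equation}
The scaling of the equation acts on profiles by $f^\lambda(t,\xi)=f(\lambda^{-3}t,\lambda\xi)$, and
\begin{equation}\label{scaling}
S^\lambda=S,\qquad \xi N[f_1^\lambda,f_2^\lambda,f_3^\lambda]=\lambda^{-3}\big(\xi N[f_1,f_2,f_3]\big)^\lambda .
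\end{equation}

\section{Multilinear estimates}\label{sec:multi}

\subsection{The square of the self-similar solution}

The term $N[S,S,f]$ has no decay to spare, and we need to know how $u_S^2$ oscillates. We first correct for the jump of $S$. Set
\[
S_*(\xi)=\tfrac12\big(S(0^+)-S(0^-)\big)\sgn(\xi)\chi(\xi),\qquad S_*(t,\xi)=S_*(t^{1/3}\xi),\qquad\phi=u_{S_*}(1).
\]

\begin{lem}\label{lem:square}
The function $V=U(U-2\phi)$ satisfies $\hat V(\eta)=|\eta|^{-1/2}e^{i\eta^3/4}k(\eta)$, with
\[
\|k\|_{L^\infty}\lesssim\e^2,\qquad\sup_{r>0}\int_{r\le|\eta|\le2r}|\eta|\,|k'(\eta)|^2\,d\eta\lesssim\e^4 .
\]
\end{lem}

\begin{proof}
\emph{Step 1. The bound on $k$.} Let $\ell=|\eta|^{-1/2}$. By Lemma \ref{lem:phys}(a), it suffices to show, uniformly in $n$, that
\[
\Big|\int e^{3i\eta\zeta^2/4}h(\zeta)\,d\zeta\Big|\lesssim\e^2\ell,\qquad
h(\zeta)=S^{(n)}\Big(\frac{\eta+\zeta}2\Big)\,(S-2S_*)^{(n)}\Big(\frac{\eta-\zeta}2\Big).
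\]
The function $h$ is $O(\e^2)$ and has at most two jumps. Away from them, $|h'|\lesssim\e^2\sum_\pm\jap{\zeta\pm\eta}^{-1}$. The region $|\zeta|\le\ell$ contributes $O(\e^2\ell)$. On the rest, one integration by parts gives the bound
\[
\e^2\ell^2\Big(\frac1\ell+\sum_\pm\int_{|\zeta|>\ell}\frac{d\zeta}{|\zeta|\jap{\zeta\pm\eta}}\Big).
\]
The last integrals are $O(1/\ell)$. For $|\eta|\le1$ this holds because $\jap{\zeta\pm\eta}\gtrsim|\zeta|$. For $|\eta|\ge1$, the Cauchy-Schwarz inequality bounds them by $\ell^{-1/2}\le\ell^{-1}$.

\emph{Step 2. An equation for $V$.} Let $P=\partial_y^2-y/3$. Since $u_S$ solves \eqref{mKdV}, there is a constant $\alpha$ such that
\[
PU=\kappa U^3+\alpha .
\]
On the Fourier side, $\widehat{PU}=-\frac i3e^{i\xi^3}S'$ and $\widehat{P\phi}=-\frac i3e^{i\xi^3}S_*'$ in the sense of distributions. As $U^3\in L^2$, comparing the Dirac masses at $0$ gives $2\pi\alpha=-\frac i3(S(0^+)-S(0^-))$. Thus $|\alpha|\lesssim\e$. Since $S_*$ has the same jump as $S$, we also get $P\phi=\alpha+g$, where $g$ is $O(\e)$ times a fixed Schwartz function. One integration by parts gives $|\phi|+|\phi'|\lesssim\e\jap{y}^{-1}$.

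Let $Q=\partial_y^3-\frac43y\partial_y-\frac23$ be the classical operator that annihilates products of solutions of $Pp=0$. Expanding $(pq)'''$ gives, for any $p$ and $q$,
\[
Q(pq)=p\,(Pq)'+3p'\,Pq+q\,(Pp)'+3q'\,Pp .
\]
Both $Q(U^2)$ and $2Q(U\phi)$ contain the term $6\alpha U'$, which therefore cancels:
\begin{equation}\label{QV}
QV=3\kappa(U^4)'-2\big[Ug'+3U'g+3\kappa\phi U^2U'+3\phi'(\kappa U^3+\alpha)\big].
\end{equation}

\emph{Step 3. The bound on $k'$.} A direct computation gives $\widehat{QV}=\frac43|\eta|^{-1/2}e^{i\eta^3/4}\,\eta k'$ for $\eta\neq0$. So we must show that $\widehat{QV}$ is $O(\e^2)$ in $L^2(r\le|\eta|\le2r)$.

By Lemma \ref{lem:phys}(b), the bracket in \eqref{QV} is $O(\e^2\jap{y}^{-1})$, hence $O(\e^2)$ in $L^2$. We also have $|U^4|\lesssim\e^4\jap{y}^{-1}$, which handles $(U^4)'$ when $r\le1$. Let $r\ge1$. The equation for $U$ gives $|U''|\lesssim\e\jap{y}^{3/4}$, so that $|(U^4)''|\lesssim\e^4$ and
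\[
\big|U^4(y+r^{-1})-2U^4(y)+U^4(y-r^{-1})\big|\lesssim\e^4\min(r^{-2},\jap{y}^{-1}).
\]
The right-hand side has $L^2$ norm $O(\e^4/r)$. The symbol $-4\sin^2(\eta/2r)$ of this second difference is bounded away from zero for $r\le|\eta|\le2r$. By Plancherel's theorem, $\eta\widehat{U^4}$ is $O(\e^4)$ in $L^2$ of that set.
\end{proof}

Since $u_Su_{S-2S_*}=t^{-2/3}V(t^{-1/3}x)$, we obtain, for compactly supported $f$,
\begin{equation}\label{SSf}
N[S,S,f]=2N[S_*,S,f]+\frac1{2\pi}\int e^{-it\Psi}\,t^{-1/2}k(t^{1/3}\eta)\,f(t,\xi-\eta)\,\frac{d\eta}{|\eta|^{1/2}} .
\end{equation}

\subsection{Frequency-restricted estimates}

Given $\xi$, we write $\rho_j=\jap{\xi}+|\xi_j|$. Recall that $\xi_3=\xi-\eta$.

\begin{lem}\label{lem:1d}
If $0\le s<1/2$ and $b>1/2$, then
\[
\sup_{\xi,\omega\in\R}\int\frac{\rho_3^{1+s}}{|\xi_3|^s\,|\eta|^{1/2}}\,\frac{d\eta}{\jap{\Psi-\omega}^b}\lesssim_{s,b}1 .
\]
\end{lem}

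\begin{proof}
Where $|\xi|+|\eta|\le1$, the integrand is $O(|\xi-\eta|^{-s}|\eta|^{-1/2})$, which has a bounded integral because $s<1/2$. Elsewhere $\rho_3\lesssim|\xi|+|\eta|$, and we use
\begin{equation}\label{density}
\frac{(|\xi|+|\eta|)^{1+s}}{|\xi-\eta|^s|\eta|^{1/2}}\lesssim\sum_{c\in\{0,\,3/4,\,8/9\}}\frac{|\partial_\eta\Psi|}{|\Psi-c\xi^3|^{1/2}} .
\end{equation}
Let us check \eqref{density}. It is clear for $\xi=0$, so by homogeneity we may take $\xi=1$. Then $\partial_\eta\Psi=\frac34(\eta-2)(3\eta-2)$. The left-hand side blows up only at $\eta=0$ and $\eta=1$, and these are simple zeros of $\Psi$ and $\Psi-3/4$. The derivative $\partial_\eta\Psi$ vanishes only at $\eta=2$ and $\eta=2/3$. These are double zeros of $\Psi$ and $\Psi-8/9$, so the right-hand side stays bounded below near them. At infinity, both sides are of order $|\eta|^{1/2}$. This proves \eqref{density}.

We now take $y=\Psi$ as the variable on each of the at most three intervals where $\Psi$ is monotone. We are left with the integrals $\int|y-c\xi^3|^{-1/2}\jap{y-\omega}^{-b}dy$, which are uniformly bounded because $b>1/2$.
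\end{proof}

\begin{lem}\label{lem:2d}
For $\sigma\in\{\mu/2,\mu,\nu\}$,
\[
\sup_{\xi,\omega\in\R}\iint_{H_\xi}\frac{\rho_3\jap{\xi}^\sigma}{|\xi_1|^\delta|\xi_3|^\sigma}\,\frac{d\xi_1d\xi_2}{\jap{\Phi-\omega}}\lesssim1 .
\]
\end{lem}

\begin{proof}
Let $s=\sigma+\delta$. By \eqref{delta}, $s<1/2$ and $(1+\sigma)\sigma/s\ge1$. Since $\rho_1,\rho_3\ge\jap{\xi}$,
\[
\frac{\rho_3\jap{\xi}^\sigma}{|\xi_1|^\delta|\xi_3|^\sigma}
\le\Big(\frac{\rho_1^{1+\sigma}}{|\xi_1|^s}\Big)^{\delta/s}\Big(\frac{\rho_3^{1+\sigma}}{|\xi_3|^s}\Big)^{\sigma/s}
\le\frac{\rho_1^{1+\sigma}}{|\xi_1|^s}+\frac{\rho_3^{1+\sigma}}{|\xi_3|^s}.
\]
As $\Phi$ is symmetric, it suffices to treat the last term, which does not depend on $\zeta$. Let $\theta=\delta/6$. By \eqref{Psi},
\[
\int\frac{d\zeta}{\jap{\Phi-\omega}}\lesssim\frac1{|\eta|^{1/2}}\int\frac{dy}{|y|^{1/2}\jap{y-(\Psi-\omega)}^{1-\theta}}\lesssim\frac1{|\eta|^{1/2}\jap{\Psi-\omega}^{1/2-\theta}} .
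\]
Moreover $|\Psi|\lesssim\rho_3^3$, so $\rho_3^{1+\sigma}\lesssim\rho_3^{1+s}\jap{\Psi}^{-2\theta}$. Finally,
\[
\jap{\Psi}^{-2\theta}\jap{\Psi-\omega}^{-1/2+\theta}\le\jap{\Psi}^{-1/2-\theta}+\jap{\Psi-\omega}^{-1/2-\theta},
\]
and we apply Lemma \ref{lem:1d} with $b=1/2+\theta$.
\end{proof}

\subsection{Pointwise bounds}

The first estimate below controls $t\partial_tw/\xi$. The second is needed only for uniqueness.

\begin{lem}\label{lem:point}
Let $\sigma\in\{\mu,\nu\}$ and $0<t\le1$. Let $f_1,f_2$ have norm at most $1$ in $W^{1,\infty}(\R\setminus\{0\})$, and let $\|f_3\|_{W^{1,\infty}_\sigma}\le1$. Then $N=N[f_1,f_2,f_3]$ is a continuous function of $\xi$, and
\begin{align}
t|N(t,\xi)|&\lesssim(t^{-1/3}+|\xi|)^{-\sigma},\label{P1}\\
|N(t,\xi)|&\lesssim_{t_0}\jap{\xi}^{-1-\sigma}\log^2(2+|\xi|)\qquad\text{if }t\ge t_0>0.\label{P2}
\end{align}
If some of the $f_j$ are replaced by $f_j^{(n)}$, the result converges pointwise to $N$ as $n\to\infty$. If the $f_j$ also depend continuously on $t$ at each frequency, then $N$ is jointly continuous.
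\end{lem}

\begin{proof}
\emph{Step 1. Dyadic decomposition.} Let $\Xi=(\xi_1,\xi_2,\xi_3)$, and let $N_R$ be the integral \eqref{N} with the extra factor $\chi_R(|\Xi|)$. It is continuous, it vanishes unless $R\gtrsim|\xi|$, and clearly $|N_R|\lesssim R^{2-\sigma}$. We will show that, for $R>t^{-1/3}$,
\begin{align}
t|N_R|&\lesssim R^{-\sigma},\label{PR1}\\
|N_R|&\lesssim_{t_0}R^{-1-\sigma}\log^2(2R)+R^{-1}|\xi|^{-\sigma}\qquad\text{if }t\ge t_0,\ |\xi|\ge6.\label{PR2}
\end{align}
Then $\sum_RN_R$ converges uniformly for $t\ge t_0$ and satisfies \eqref{P1} and \eqref{P2}; note that \eqref{P2} follows from \eqref{P1} when $\xi$ is bounded. Truncation preserves these bounds and leaves $N_R$ unchanged for $R\ll n$. The sum equals $N$ for truncated functions, hence in general, and the lemma follows.

\emph{Step 2. Proof of \eqref{PR1}.} Here $|\Xi|\simeq R$ on the domain of integration. Let $\nabla$ be the gradient along $H_\xi$. It satisfies $\nabla\Phi=0$ exactly when $\xi_1^2=\xi_2^2=\xi_3^2$, that is, at $(\xi,\xi,\xi)/3$ and at the permutations of $(\xi,\xi,-\xi)$. These critical points are nondegenerate when $\xi\ne0$. Let $d$ be the distance from $\Xi$ to the nearest one. By homogeneity and the compactness of the unit sphere of $\R^3$, we have $|\nabla\Phi|\simeq Rd$. Set
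\[
D=d+(tR)^{-1/2}\lesssim R,\qquad W=(W_1,W_2,W_3)=\frac{\nabla\Phi}{|\nabla\Phi|^2+R/t}.
\]
Then $|W|\lesssim(RD)^{-1}$ and $|\nabla(\chi_RW)|\lesssim(RD^2)^{-1}$. If $d\ll R$, all the $|\xi_j|$ are comparable to $R$. Therefore
\begin{equation}\label{nearfar}
\jap{\xi_3}^{-\sigma}D^{-m}\lesssim R^{-\sigma}D^{-m}+\jap{\xi_3}^{-\sigma}R^{-m},\qquad m=1,2.
\end{equation}
We insert in $N_R$ the identity
\[
e^{-it\Phi}=\frac it\,W\cdot\nabla e^{-it\Phi}+\frac{R/t}{|\nabla\Phi|^2+R/t}\,e^{-it\Phi}
\]
and integrate by parts in the first term. This gives
\[
t|N_R|\lesssim\iint_{|\Xi|\simeq R}\frac{\jap{\xi_3}^{-\sigma}}{RD^2}+\sum_{j=1}^3|E_j|,\qquad
E_j=\iint_{H_\xi}e^{-it\Phi}\chi_RW_j\,f_j'(\xi_j)\prod_{l\ne j}f_l(\xi_l),
\]
where $f_1'$ and $f_2'$ may contain a Dirac mass at $0$. By \eqref{nearfar}, the first integral is $O(R^{-1-\sigma}\log(2R))$. Again by \eqref{nearfar}, the part of $E_j$ without the Dirac mass is bounded by $\iint\jap{\xi_3}^{-\sigma}(RD)^{-1}\lesssim R^{-\sigma}$. On the line $\xi_j=0$ we have $D\simeq R$, so the Dirac mass contributes $O(R^{-1})$. This proves \eqref{PR1}.

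\emph{Step 3. Proof of \eqref{PR2}.} Only $E_j$ needs a better bound. Let $d_j=\dist(\xi_j,\{\xi,-\xi,\xi/3\})\le d$. On the strips $d_j\le1$ we have $|\xi_j|\simeq|\xi|$, and there is no Dirac mass. Taking absolute values and using \eqref{nearfar}, we see that they contribute $O(R^{-1-\sigma}\log(2R)+R^{-1}|\xi|^{-\sigma})$.

Now fix $\xi_j$ with $d_j>1$, and integrate first in the difference $\zeta$ of the other two frequencies. By \eqref{Psi}, the phase is $\frac34t\eta\zeta^2$ plus a constant, where $\eta=\xi-\xi_j$ and $|\eta|\ge1$. The amplitude is $\chi_RW_j\prod_{l\neq j}f_l$; when $j=3$, we include in it the factor $\jap{\xi_3}^{-\sigma}$ that bounds $f_3'$. It is supported in $|\zeta|\lesssim R$. By \eqref{nearfar}, its $BV$ norm on any unit interval is $O(R^{-1-\sigma}d_j^{-1}+R^{-2})$. We apply van der Corput's lemma on each interval between consecutive integers, with $m=2$ on the two that touch $0$ and $m=1$ on the others. The $\zeta$-integral is then
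\[
\lesssim_{t_0}\big(R^{-1-\sigma}d_j^{-1}+R^{-2}\big)\,|\xi-\xi_j|^{-1/2}\log(2R).
\]
Integrating this against $d\xi_j$ and the Dirac mass, over $|\xi_j|\lesssim R$ and $d_j>1$, gives $O(R^{-1-\sigma}\log^2(2R)+R^{-3/2}\log(2R))$. As $\sigma<1/2$, this proves \eqref{PR2}.
\end{proof}

\section{An algebra norm in time}\label{sec:time}

\subsection{Definition and basic properties}

Let $J=[a,b]$. The Wiener algebra $A=A(J)$ consists of the functions on $J$ of the form $g(t)=\int e^{i\beta t}dm(\beta)$, where $m$ is a finite complex measure. The norm $\|g\|_A$ is the infimum of the total variation of such $m$. This is a Banach space, on which multiplication by $e^{i\beta t}$ is an isometry. For $F\in L^2(J)$ and $f\in H^1(J)$, define
\[
I_\omega F(t)=\int_a^te^{i\omega s}F(s)\,ds,\qquad
\|F\|_{Y(J)}=\sup_{\omega\in\R}\|I_\omega F\|_{A},\qquad
\|f\|_{X(J)}=|f(a)|+\|f'\|_{Y(J)} .
\]
Since $f=f(a)+I_0f'$, we have $\|f\|_{L^\infty}\le\|f\|_A\le\|f\|_X$. The norms of $A$ and $X$ are invariant under increasing affine changes of the time variable.

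\begin{lem}\label{lem:X}
Let $|J|\le1$.
\begin{enumerate}
\item[(a)] $\|F\|_Y\lesssim\|F\|_{L^2}$.
\item[(b)] $\|fg\|_X\le2\|f\|_X\|g\|_X$.
\item[(c)] If $\Theta$ is real, $\int\|f(\cdot,p)\|_{L^2}\,dp<\infty$ and $\|f(\cdot,p)\|_X\le M(p)$, then
\[
\Big\|\int e^{-it\Theta(p)}f(t,p)\,dp\Big\|_Y\lesssim\sup_{\omega\in\R}\int\frac{M(p)}{\jap{\Theta(p)-\omega}}\,dp .
\]
\item[(d)] If $f_n,f\in H^1(J)$ and $f_n\to f$ in $A$, then $\|f\|_X\le\liminf\|f_n\|_X$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Extend $I_\omega F$ by constants on both sides of $J$, and multiply by $\chi(t-a)$. The result has norm $O(\|F\|_{L^2})$ in $H^1(\R)$, and so its Fourier transform has norm $O(\|F\|_{L^2})$ in $L^1$.

(b) If $g=\int e^{i\beta t}dm(\beta)$, then $I_\omega(gF)=\int I_{\omega+\beta}F\,dm(\beta)$. Hence $\|gF\|_Y\le\|g\|_A\|F\|_Y$. Apply this to both terms of $(fg)'=gf'+fg'$.

(c) Integration by parts gives
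\begin{equation}\label{ibp}
i\omega I_\omega f=e^{i\omega t}f-e^{i\omega a}f(a)-I_\omega f' .
\end{equation}
Thus $|\omega|\,\|I_\omega f\|_A\le2\|f\|_X$. Together with (a), this yields $\|I_\omega f\|_A\lesssim\jap{\omega}^{-1}\|f\|_X$. By (a) again, $I_\omega$ is bounded from $L^2$ to $A$, so we may write
\[
I_\omega\int e^{-it\Theta(p)}f(\cdot,p)\,dp=\int I_{\omega-\Theta(p)}f(\cdot,p)\,dp
\]
and take norms under the integral.

(d) By \eqref{ibp} and (a), $I_\omega f_n'\to I_\omega f'$ in $A$ for each $\omega$.
\end{proof}

\subsection{The main estimate}

\begin{prop}\label{prop:main}
Let $J\subset[\tau,2\tau]\cap(0,1]$ be a compact interval, $\sigma\in\{\mu/2,\mu,\nu\}$ and $j\in\{0,1\}$. Let $v_1,v_2,f$ be admissible on $J$, and suppose that for $\xi\neq0$
\[
\|v_1(\cdot,\xi)\|_{X(J)},\ \|v_2(\cdot,\xi)\|_{X(J)}\le M\jap{\xi}^{-\delta},\qquad\|f(\cdot,\xi)\|_{X(J)}\le|\xi|^{j-\sigma}.
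\]
Then
\[
\big\|\xi\,\big(L[v_1,v_2]f\big)(\cdot,\xi)\big\|_{Y(J)}\lesssim\big(\e^2+\tau^{\delta/3}M^2\big)\,|\xi|^j\,(\tau^{-1/3}+|\xi|)^{-\sigma}.
\]
\end{prop}

\begin{proof}
Truncating $v_1,v_2,f$ preserves the hypotheses. By Lemma \ref{lem:point}, the truncated left-hand sides converge boundedly and pointwise in $t$. They therefore converge in $L^2(J)$, and in $Y(J)$. So we may assume that $v_1,v_2,f$ have compact support.

Let $E=\e^2+\tau^{\delta/3}M^2$. We rescale by $\lambda=\tau^{-1/3}$, using \eqref{scaling} and the invariance of the $X$ norm, and we divide $f^\lambda$ by $\lambda^{j-\sigma}$. After this, $J\subset[1,2]$, the hypothesis on $f$ is unchanged, and
\[
\|v_i(\cdot,\xi)\|_X\le M\min\big(1,\tau^{\delta/3}|\xi|^{-\delta}\big).
\]
The bound to be proved becomes $E|\xi|^j\jap{\xi}^{-\sigma}$. By Lemma \ref{lem:X}(a), the bound on $S$ and Lemma \ref{lem:square},
\[
\|S(\cdot,\xi)\|_X\lesssim\e,\qquad\|S_*(\cdot,\xi)\|_X\lesssim\e|\xi|^{-\delta},\qquad\|t^{-1/2}k(t^{1/3}\eta)\|_X\lesssim\e^2 .
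\]

By \eqref{L} and \eqref{SSf}, $L[v_1,v_2]f$ is a linear combination of the $\eta$-integral in \eqref{SSf} and of terms $N[p,q,f]$ with $p\in\{S_*,v_1,v_2\}$ and $q\in\{S,v_1,v_2\}$. In each of the latter,
\[
\|p(\cdot,\xi_1)\|_X\,\|q(\cdot,\xi_2)\|_X\lesssim E\,|\xi_1|^{-\delta}.
\]
Note also that $|\xi|\,|\xi_3|^j\le|\xi|^j\rho_3$ for both values of $j$. Lemma \ref{lem:X}(b) and (c) thus bound the left-hand side by a constant times
\[
E\,|\xi|^j\Big(\sup_\omega\int\frac{\rho_3\,d\eta}{|\xi_3|^\sigma|\eta|^{1/2}\jap{\Psi-\omega}}
+\sup_\omega\iint_{H_\xi}\frac{\rho_3\,d\xi_1d\xi_2}{|\xi_1|^\delta|\xi_3|^\sigma\jap{\Phi-\omega}}\Big).
\]
Both suprema are $O(\jap{\xi}^{-\sigma})$, by Lemma \ref{lem:1d} (as $\jap{\xi}\le\rho_3$) and Lemma \ref{lem:2d}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Choose $T\in(0,1]$ such that
\begin{equation}\label{T}
T^{\delta/3}(1+K)^2\le\e^2,\qquad T^{\gamma_0-\gamma}(1+K)^3\le\e^3 .
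\end{equation}
For instance, $T=e^{-(1+K)/\e}$ works when $\e$ is small. For functions on $(0,T]\times\R$, define
\[
\|w\|_Z=\sup_{0<\tau\le T/2}\ \sup_{\xi\ne0}\ \tau^{-\gamma}\jap{\xi}^\mu\|w(\cdot,\xi)\|_{X([\tau,2\tau])},\qquad
\Gamma v(t,\xi)=i\kappa\xi\int_0^t\NN(v)(s,\xi)\,ds .
\]
Observe that $\|w(t)\|_{L^\infty_\mu}\le t^\gamma\|w\|_Z$. By \eqref{scaling}, $\Gamma(v^\lambda)=(\Gamma v)^\lambda$.

\subsection{Existence}

We begin with the difference estimate.

\begin{lem}\label{lem:diff}
For $i=1,2$, let $v_i=z_i+w_i$, where $z_i=z_i(\xi)$ and $w_i$ are admissible, $\|z_i\|_{L^\infty_\nu}\le K$ and $\|w_i\|_Z\le1$. Assume that the integrals $\Gamma v_i$ converge. Then, for $j=0,1$,
\[
\|\xi^{-j}(\Gamma v_1-\Gamma v_2)\|_Z\lesssim\e^2\Big(T^{\gamma_0-\gamma}\|\xi^{-j}(z_1-z_2)\|_{L^\infty_\nu}+\|\xi^{-j}(w_1-w_2)\|_Z\Big).
\]
\end{lem}

\begin{proof}
Let $G=\Gamma v_1-\Gamma v_2$, and let $E$ be the right-hand side. We use Proposition \ref{prop:main} with $M=1+K$, so that $\tau^{\delta/3}M^2\le\e^2$. We apply it to $z_1-z_2$ with $\sigma=\nu$, and to $w_1-w_2$ with $\sigma=\mu$. With \eqref{gain}, this gives
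\[
\|\partial_tG(\cdot,\xi)\|_{Y([\tau,2\tau])}\lesssim E\,\tau^\gamma|\xi|^j\jap{\xi}^{-\mu}.
\]
The left-hand side dominates $|G(2\tau,\xi)-G(\tau,\xi)|$. Summing over the intervals $[2^{-m}\tau,2^{1-m}\tau]$, $m\ge1$, we obtain the same bound for $|G(\tau,\xi)|$.
\end{proof}

Let $B$ be the set of locally Lipschitz functions $w$ on $(0,T]\times\R$ such that
\begin{align}
\|w\|_Z&\le\e,\label{B1}\\
\|\xi^{-1}(w^\lambda-w)\|_Z&\le\e(\lambda-1)\qquad\text{for }1\le\lambda\le2,\label{B2}\\
|\partial_\xi w|,\ |t\partial_tw/\xi|&\le\e\,t^\gamma\jap{\xi}^{-\mu}\qquad\text{almost everywhere.}\label{B3}
\end{align}
This set contains $0$, and it is complete for the distance $\|w_1-w_2\|_Z$. Indeed, a Cauchy sequence converges uniformly, which preserves \eqref{B3}. It also converges in $A([\tau,2\tau])$ at each frequency. Lemma \ref{lem:X}(d) then gives \eqref{B1}, \eqref{B2} and convergence in the $Z$ norm.

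\begin{prop}\label{prop:fixed}
Let $\|z\|_{W^{1,\infty}_\nu}\le K$ and $w\in B$. Then $\bar w=\Gamma(z+w)$ satisfies \eqref{B1}--\eqref{B3} with $C\e^3$ in place of $\e$, where $C$ depends only on $\mu,\nu,\gamma$.
\end{prop}

\begin{proof}
\emph{Step 1. The time derivative.} Expand $\NN(z+w)$ into trilinear terms in $S,z,w$, and note that $\|S(t)\|_{W^{1,\infty}(\R\setminus\{0\})}\le\e$ for $t\le1$. If a term contains $z$, we put $z$ in the third place and use \eqref{P1} with $\sigma=\nu$, together with \eqref{gain}. Otherwise we put $w$ there and take $\sigma=\mu$. By \eqref{T},
\begin{equation}\label{dt}
t\,|\NN(z+w)(t,\xi)|\lesssim\big((1+K)^3t^{\gamma_0}+\e^3t^\gamma\big)\jap{\xi}^{-\mu}\lesssim\e^3t^\gamma\jap{\xi}^{-\mu}.
\end{equation}
So $\bar w$ is well defined and continuous, and $t\partial_t\bar w/\xi$ obeys the required bound.

\emph{Step 2. The bounds \eqref{B1} and \eqref{B2}.} Lemma \ref{lem:diff}, with $j=0$ and $z_2=w_2=0$, gives $\|\bar w\|_Z\lesssim\e^3$. Next, let $1\le\lambda\le2$. Then
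\[
\|z^\lambda\|_{L^\infty_\nu}\le K,\qquad\|w^\lambda\|_Z\le\|w\|_Z,\qquad\|\xi^{-1}(z^\lambda-z)\|_{L^\infty_\nu}\le K(\lambda-1).
\]
Since $\bar w^\lambda=\Gamma(z^\lambda+w^\lambda)$, Lemma \ref{lem:diff} with $j=1$ gives $\|\xi^{-1}(\bar w^\lambda-\bar w)\|_Z\lesssim\e^3(\lambda-1)$.

\emph{Step 3. The frequency derivative.} By Steps 1 and 2, for $1\le\lambda\le2$,
\begin{align*}
|\bar w(t,\lambda\xi)-\bar w(t,\xi)|
&\le|\bar w(t,\lambda\xi)-\bar w(\lambda^{-3}t,\lambda\xi)|+|\bar w^\lambda(t,\xi)-\bar w(t,\xi)|\\
&\lesssim(\lambda-1)|\xi|\,\e^3t^\gamma\jap{\xi}^{-\mu}.
\end{align*}
Hence $\bar w(t)$ is Lipschitz on each half-line, with $|\partial_\xi\bar w|\lesssim\e^3t^\gamma\jap{\xi}^{-\mu}$. As it is continuous at $0$, the same holds on $\R$.
\end{proof}

For small $\e$, the map $w\mapsto\Gamma(z+w)$ therefore sends $B$ to itself. By Lemma \ref{lem:diff} with $j=0$ and $z_1=z_2$, it is a contraction. Its fixed point solves \eqref{eqw}, and satisfies \eqref{bound} by Proposition \ref{prop:fixed}. This proves part (1).

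\begin{nb}
If $u_S$ and $z^\vee$ are real, the map preserves the condition $w(t,-\xi)=\overline{w(t,\xi)}$, so the solution is real.
\end{nb}

\subsection{Continuous dependence and uniqueness}

For two fixed points, Lemma \ref{lem:diff} gives
\[
\|w_1-w_2\|_Z\le C\e^2\big(\|z_1-z_2\|_{L^\infty_\nu}+\|w_1-w_2\|_Z\big).
\]
Absorbing the last term proves part (3).

For part (2), let $w$ be the fixed point, and let $\tilde w$ be any solution for which the left-hand side of \eqref{bound} is $O(t^\gamma)$. Then $\tilde w$ has an admissible representative on $(0,T]$. By Lemma \ref{lem:point}, the right-hand side of \eqref{eqw} is continuous, so $\tilde w$ solves \eqref{eqw} pointwise. We do not yet have any bound on $\tilde w$ in $Z$, and we will work with the weaker norms
\[
\|f\|_J=\sup_\xi\jap{\xi}^{\sigma}\|f(\cdot,\xi)\|_{X(J)},\qquad\sigma=\mu/2 .
\]

\emph{Step 1. Smallness on one interval.} Let $0<\tau<T$ and $J=[\tau,\min(2\tau,T)]$. We claim that
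\begin{equation}\label{small}
\|\tilde w(\tau)\|_{L^\infty_\sigma}\le1/4\quad\Longrightarrow\quad\|\tilde w\|_J\le1 .
\end{equation}
The functions $\jap{\xi}^\sigma\tilde w$ and $\jap{\xi}^\sigma\partial_t\tilde w$ are continuous on $J\times\R$. They tend to zero uniformly as $|\xi|\to\infty$; for the second one, this is \eqref{P2} with exponent $\mu$. By Lemma \ref{lem:X}(a), it follows that
\[
a(h)=\sup_\xi\jap{\xi}^\sigma\|\tilde w(\tau+h\,\cdot\,,\xi)\|_{X([0,1])}
\]
is finite and continuous for $0\le h\le|J|$. We have $a(0)\le1/4$ and, by affine invariance, $a(h)=\|\tilde w\|_{[\tau,\tau+h]}$ for $h>0$.

Suppose that $a(h)\le1$. We use Proposition \ref{prop:main} on $[\tau,\tau+h]$, with $v_1=z+\tilde w$, $v_2=0$ and $M=1+K$. We apply it to $z$ with exponent $\nu$, and to $\tilde w$ with exponent $\sigma$. By \eqref{gain} and \eqref{T},
\[
a(h)\le1/4+C\e^2(K\tau^{\gamma_0}+1)\le1/2 .
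\]
By continuity, $a\le1/2$ on $[0,|J|]$, which proves \eqref{small}. The same argument gives $\|w\|_J\le1$ for every $\tau$.

\emph{Step 2. Conclusion.} Let $e(t)=\|\tilde w(t)-w(t)\|_{L^\infty_\sigma}$. If the hypothesis of \eqref{small} holds at time $\tau$, Proposition \ref{prop:main} gives
\[
\|\tilde w-w\|_J\le e(\tau)+C\e^2\|\tilde w-w\|_J .
\]
For small $\e$, this implies
\begin{equation}\label{step}
\sup_{t\in J}e(t)\le2^{\gamma/2}e(\tau).
\end{equation}
The hypothesis holds for all small $\tau$, and $e(t)=O(t^\gamma)$. Hence, for small $\tau$,
\[
e(\tau)\le2^{m\gamma/2}e(2^{-m}\tau)\to0\qquad\text{as }m\to\infty .
\]
So $\tilde w=w$ near $t=0$. Finally, whenever $\tilde w(\tau)=w(\tau)$, the hypothesis of \eqref{small} holds at $\tau$, and \eqref{step} extends the equality to $J$. After finitely many steps, $\tilde w=w$ on $(0,T]$. This completes the proof of Theorem \ref{thm}. \qed

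\begin{thebibliography}{99}

\bibitem{BIT} A.~V. Babin, A.~A. Ilyin and E.~S. Titi, On the regularization mechanism for the periodic Korteweg-de Vries equation, \emph{Comm. Pure Appl. Math.} 64 (2011), 591--648.

\bibitem{Bo} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II. The KdV-equation, \emph{Geom. Funct. Anal.} 3 (1993), 209--262.

\bibitem{CCR} A. Chapouto, S. Correia and J.~P. Ramos, Gauge transform for the Korteweg-de Vries equation and well-posedness below the $H^{-1}$-scale, arXiv:2601.15060.

\bibitem{CC22} S. Correia and R. C\^ote, Perturbation at blow-up time of self-similar solutions for the modified Korteweg-de Vries equation, arXiv:2201.03240.

\bibitem{CC24} S. Correia and R. C\^ote, Sharp blow-up stability for self-similar solutions of the modified Korteweg-de Vries equation, arXiv:2402.16423.

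\bibitem{CCV1} S. Correia, R. C\^ote and L. Vega, Asymptotics in Fourier space of self-similar solutions to the modified Korteweg-de Vries equation, arXiv:1807.02302.

\bibitem{CCV2} S. Correia, R. C\^ote and L. Vega, Self-similar dynamics for the modified Korteweg-de Vries equation, arXiv:1904.04524.

\bibitem{COS} S. Correia, F. Oliveira and J.~D. Silva, Sharp local well-posedness and nonlinear smoothing for dispersive equations through frequency-restricted estimates, arXiv:2302.03575.

\bibitem{CPS} S. Correia, G. Pereira and T.~S.~R. Santos, Small-amplitude self-similar solutions for one-dimensional nonlinear dispersive equations, arXiv:2511.14586.

\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann-Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} 137 (1993), 295--368.

\bibitem{GPR} P. Germain, F. Pusateri and F. Rousset, Asymptotic stability of solitons for mKdV, \emph{Adv. Math.} 299 (2016), 272--330.

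\bibitem{GP} R.~E. Goldstein and D.~M. Petrich, Solitons, Euler's equation, and vortex patch dynamics, \emph{Phys. Rev. Lett.} 69 (1992), 555--558.

\bibitem{GV} A. Gr\"unrock and L. Vega, Local well-posedness for the modified KdV equation in almost critical $\widehat{H^r_s}$-spaces, \emph{Trans. Amer. Math. Soc.} 361 (2009), 5681--5694.

\bibitem{GKO} Z. Guo, S. Kwon and T. Oh, Poincar\'e-Dulac normal form reduction for unconditional well-posedness of the periodic cubic NLS, \emph{Comm. Math. Phys.} 322 (2013), 19--48.

\bibitem{HN} N. Hayashi and P.~I. Naumkin, Large time behavior of solutions for the modified Korteweg-de Vries equation, \emph{Internat. Math. Res. Notices} (1999), 395--418.

\bibitem{KOY} S. Kwon, T. Oh and H. Yoon, Normal form approach to unconditional well-posedness of nonlinear dispersive PDEs on the real line, arXiv:1805.08410.

\bibitem{PV} G. Perelman and L. Vega, Self-similar planar curves related to modified Korteweg-de Vries equation, \emph{J. Differential Equations} 235 (2007), 56--73.

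\bibitem{St} E.~M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
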